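\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Dynamical Sampling with One Moving Sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

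\begin{abstract}
Let the iterates $A^nf_i$ of finitely many vectors under a bounded operator $A$ form a frame for a Hilbert space. We show that if $A^*$ is injective, then a single sensor, moving among the $f_i$ and read at an arbitrarily low rate, recovers the signal stably, with bounds that do not depend on the starting time. No spectral assumption is made. The loss of stability is governed by one number $h$, which equals $-2\log|\det A|$ in finite dimensions. With one reading in each block of $q$ instants, the logarithm of the optimal loss lies between $(q-1)h$ and $C(1+qh)\log(2+qh)$, where $C$ is absolute. If only the average rate $\rho$ is prescribed, it is $h/\rho+O(\log(1/\rho))$ as $\rho\to0$. We also characterize the operators that can be observed in this way by finitely many moving sensors, and find the exact number of sensors needed. For normal operators the criterion is the Blaschke condition.
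\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a bounded operator on a Hilbert space $\calH$. The general problem of Dynamical Sampling, as posed by Cabrelli, Molter, Paternostro and Philipp \cite{cmpp}, is to decide for which $A$, which vectors $f_i$ and which sets $N_i\subset\N$ the system
\begin{equation}\label{e:general}
(A^nf_i)_{i\in I,\,n\in N_i}
\end{equation}
is a frame. Here a signal $x$ evolves to $A^{*n}x$, and the sensor $f_i$ is read at the times in $N_i$.

The paper \cite{cmpp} treats the case in which all sensors are read at all times. It shows that few operators can be observed by finitely many such sensors. If $A$ is normal, for instance, its eigenvalues must form a finite union of uniformly separated sequences. In the present paper the sets $N_i$ may be chosen, subject to a limit on the number of readings per unit of time. We determine when stable recovery is possible under such a limit, how low the limit can be, and how much stability it costs.

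\subsection{Motivation}
The purpose of Dynamical Sampling is to save sensors. If a sensor can be moved, or if one channel can be switched between several probes, then the relevant cost is the number of readings taken at a time, and not the size of $I$.

Fixed sensors have a property that we want to keep: the state at \emph{any} time $s$ is recovered from the readings at times $t\ge s$, with constants independent of $s$. We require this of moving sensors as well. Without it there is no meaningful sampling rate. In finite dimensions, for example, finitely many readings determine the initial state and give no data about any later period.

\subsection{Earlier work and the results of this paper}
For fixed sensors, single orbits of diagonal operators were characterized in \cite{acmt}, and finitely many orbits of normal operators in \cite{cmpp,cms}. By \cite[Theorem 3.3]{cmpp}, a general operator $A$ admits a frame of finitely many orbits exactly when $A^*$ is similar to a strongly stable contraction $T$ with $\Id-T^*T$ of finite rank. See \cite{ackm} for a survey.

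Results on thinning out the sampling times have relied on the spectrum. Frames generated by a positive operator survive the passage to arithmetic progressions \cite{chps}. Krishtal, Mashreghi and Miller \cite{kmm} treat invertible operators with spectrum in a sector, at densities above a threshold set by the sector. Wu \cite{wu} finds the optimal growth of the number of weighted sampling times for positive operators and treats certain normal ones, for the starting time $0$.

In finite-dimensional control theory the dual question is called sparse actuator scheduling. Joseph and Murthy \cite{jm} proved that $\max\{1,\dim\ker A\}$ active inputs per step are necessary and sufficient to preserve controllability. Siami, Olshevsky and Jadbabaie \cite{soj} used spectral sparsification to approximate the Gramian over a fixed horizon with few active inputs on average. Algorithms for a limit at each step are given in \cite{bjt}. We know of no earlier bound that holds at every rate, for all starting times, and independently of the dimension and the spectrum.

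We prove three results. In the first two, $h$ is the entropy of Definition \ref{d:entropy}.

\smallskip
(1) \emph{Every frame of finitely many orbits can be run with $\dim\ker A^*$ fixed sensors and one moving sensor which is read arbitrarily rarely} (Theorems \ref{t:main} and \ref{t:given}). If $A$ is invertible and one reading is allowed in each block of $q$ instants, then the optimal distortion $\kappa$ of the frame operator satisfies
\begin{equation}\label{e:law}
(q-1)h\le\log\kappa\le C(1+qh)\log(2+qh),
\end{equation}
with an absolute constant $C$. We do not know whether the logarithm on the right is needed.

\smallskip
(2) If only the average number $\rho$ of readings per instant is limited, we obtain the exact asymptotics: \emph{$\rho\log\kappa\to h$ as $\rho\to0$} (Theorem \ref{t:rate}).

\smallskip
(3) \emph{An operator $A$ can be observed by finitely many moving sensors if and only if $A^*$ is similar to a strongly stable contraction $T$ with $\Id-T^*T$ of trace class.} The least number of sensors is $\dim\ker A^*$ or $\dim\ker A^*+1$, and we determine which (Theorem \ref{t:count}). For prescribed vectors $f_i$, the existence of suitable sets $N_i$ in \eqref{e:general} reduces to the problem for fixed sensors (Theorem \ref{t:given}).

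\smallskip
Sparsification methods approximate a frame operator closely. By the lower bound in \eqref{e:law}, this is impossible when $qh$ is large. Our main step is therefore to weight each reading according to the time elapsed since the start, so that no single reading carries much information. A determinant inequality bounds the range of the weights. We then encode all starting times in one operator inequality on a larger space. To this inequality we apply Kathuria's recent higher rank version \cite{k} of the Marcus--Spielman--Srivastava theorem \cite{mss}. That result, at present a preprint, is stated in Appendix \ref{a:select}. It is not used in (2).

Lowering leverage scores by reweighting is an idea from \cite{clm}. The greedy rule used for (2) is a variant of the barrier arguments in \cite{bss,cmp}.

\subsection{Outline}
Section \ref{s:main} contains the main theorem and its proof. Section \ref{s:rate} gives the lower bound and the asymptotics for average rates. The characterizations are derived in Section \ref{s:finite}.

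\subsection{Notation}
We let $\N=\{0,1,2,\dots\}$ and write $\D$ for the open unit disk. The space $\calH\ne\{0\}$ is complex and separable, index sets are at most countable, and $f\otimes f:=\ip{\cdot}{f}f$. Series of operators converge strongly. An operator $T$ is \emph{strongly stable} if $T^nx\to0$ for all $x$. The \emph{$q$-blocks} are the sets $\{bq,\dots,bq+q-1\}$, $b\in\N$.

By $\det$ we mean the Fredholm determinant. We use that the logarithm is operator monotone, and the operator Jensen inequality \cite{hp}
\begin{equation}\label{e:jensen}
\log(U^*XU)\ge U^*(\log X)U,
\end{equation}
valid for isometries $U$ and positive invertible operators $X$.

\section{Dynamical Sampling with a limited number of readings}\label{s:main}
Fix a bounded operator $A$ on $\calH$.

\begin{defn}
A \emph{schedule} is a sequence $(G_t)_{t\in\N}$ of families of vectors in $\calH$. The members of $G_t$ are the \emph{readings} at time $t$. The schedule is \emph{stable} if the systems $(A^ng)_{n\in\N,\,g\in G_{s+n}}$, $s\in\N$, are frames for $\calH$ with common bounds. Their frame operators are denoted by
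$$
S_s=\sum_{n\ge0}\sum_{g\in G_{s+n}}A^ng\otimes A^ng .
$$
\end{defn}

For a stable schedule we have
\begin{equation}\label{e:stein}
S_s=AS_{s+1}A^*+\Phi_s,\qquad \Phi_s:=\sum_{g\in G_s}g\otimes g.
\end{equation}
Also, $\ip{S_nA^{*n}x}{A^{*n}x}$ is a tail of the series for $\ip{S_0x}{x}$, so $A^*$ is strongly stable.

For vectors $f_i$, $i\in I$, and $J\subset I$ we put
$$
\calA:=(A^nf_i)_{n\in\N,\,i\in I},\qquad F_J:=\sum_{i\in J}f_i\otimes f_i .
$$
The following facts are taken from \cite[Theorem 3.2, Proposition 3.5, Theorem 3.9 and Remark 3.10]{cmpp}. Part (ii) rests on \cite{tu}.

\begin{thm}\label{t:cmpp}
\begin{enumerate}
\item[{\rm (i)}] $\calA$ is a frame if and only if $A^*$ is strongly stable, $F_I$ is bounded, and $S-ASA^*=F_I$ for some invertible $S$. In this case $S$ is the frame operator of $\calA$.
\item[{\rm (ii)}] Let $\calA$ be a frame with $\sum_i\|f_i\|^2<\infty$. Then $A^*-\la$ has closed range and finite-dimensional kernel for all $\la\in\D$, and it is onto for all $\la$ outside a discrete subset of $\D$. If $A$ is invertible, then $A$ is strongly stable.
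\end{enumerate}
\end{thm}

\begin{defn}\label{d:entropy}
Let $\calA$ be a frame with frame operator $S$ and $\sum_i\|f_i\|^2<\infty$. The \emph{entropy} of $J\subset I$ is
$$
h(J):=-\log\det\big(\Id-S^{-1/2}F_JS^{-1/2}\big)\in[0,\infty].
$$
The \emph{distortion} of a stable schedule is the least ratio $\beta/\alpha$ such that $\alpha S\le S_s\le\beta S$ for all $s$.
\end{defn}

Neither quantity changes if $A$ is replaced by $S^{-1/2}AS^{1/2}$ and all vectors are multiplied by $S^{-1/2}$. We may therefore \emph{normalize}, that is, assume $S=\Id$. Then $AA^*+F_I=\Id$.

Here is our main result.

\begin{thm}\label{t:main}
There is an absolute constant $C$ with the following property. Let $\calA$ be a frame with frame operator $S$, where $f_i\neq0$ and $\sum_i\|f_i\|^2<\infty$. Let $J\subset I$ satisfy $h(J)<\infty$, let $m,q\ge1$ be integers, and put
$$
K:=\frac qm\,h(J),\qquad E:=C(1+K)\log(2+K).
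$$
Then there are gains $c_i>0$, $i\in J$, and a schedule such that:
\begin{enumerate}
\item[{\rm (i)}] the vectors $f_i$, $i\notin J$, are read at all times;
\item[{\rm (ii)}] each $q$-block contains at most $m$ further readings, each of the form $c_if_i$ with $i\in J$;
\item[{\rm (iii)}] $e^{-E}S\le S_s\le e^{E}S$ for all $s\in\N$.
\end{enumerate}
If $(\pi_i)$ is a given summable family with $\pi_i\ge\|f_i\|^2$, the gains can be chosen so that $c_i^2\pi_i$ is bounded above and away from zero.
\end{thm}

\begin{rem}\label{r:main}
(a) After normalization, $\Id-F_J=AA^*+F_{I\setminus J}$. Hence $h(J)<\infty$ if and only if the functionals $\ip{\cdot}{f_i}$, $i\notin J$, separate the points of $\ker A^*$. The whole family separates these points. So one can always choose $J$ with $|I\setminus J|=\dim\ker A^*$, and $J=I$ is allowed when $A^*$ is injective.

\smallskip
(b) If $\dim\calH<\infty$, then $h(I)=-2\log|\det A|$. The bound in (iii) for $J=I$ then depends on $A$ only through its determinant, and not at all on the sensors.

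\smallskip
(c) For finite $I$ the gains can be dropped without losing stability. Their role is to make (iii) independent of $|I|$.
\end{rem}

The proof needs two lemmas. The first one constructs the weights.

\begin{lem}\label{l:weights}
Let $\calA$ and $J$ be as in Theorem \ref{t:main}, with $S=\Id$, and let $B>0$. There are weights $w_{n,i}$ with
\begin{equation}\label{e:mono}
e^{-B}=w_{0,i}\le w_{1,i}\le\dots\le1\quad(i\in J),\qquad w_{n,i}=1\quad(i\notin J),
\end{equation}
and numbers $0\le\delta_i\le\|f_i\|^2$ with $\sum_{i\in J}\delta_i\le h(J)/B$, such that the operator $W=\sum_{n,i}w_{n,i}\,A^nf_i\otimes A^nf_i$ satisfies
\begin{equation}\label{e:lev}
w_{n,i}\ip{W^{-1}A^nf_i}{A^nf_i}\le\delta_i\qquad(n\in\N,\ i\in J).
\end{equation}
\end{lem}

\begin{proof}
The set $\Omega$ of weights satisfying \eqref{e:mono} is convex, and it is compact and metrizable in the product topology. For $w\in\Omega$ we have $e^{-B}\Id\le W\le\Id$. The operator $W$, and hence $W^{-1}$, depends strongly continuously on $w$. So the numbers
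$$
V_{n,i}(w):=\ip{W^{-1}A^nf_i}{A^nf_i}
$$
are continuous in $w$. Since the weights are nondecreasing, $AWA^*\le W$. Thus $W^{-1/2}AW^{1/2}$ is a contraction and $V_{n,i}$ is nonincreasing in $n$.

Fix $L\ge1$, and let $\Omega_L$ consist of the $w\in\Omega$ with $w_{n,i}=1$ for $n\ge L$. The rule
$$
w_{n,i}\ \longmapsto\ \min\Big\{1,\ e^{-B}\frac{V_{0,i}(w)}{V_{n,i}(w)}\Big\}\qquad(n<L,\ i\in J),
$$
with value $1$ when $A^nf_i=0$, defines a continuous self-map of $\Omega_L$. By the Schauder--Tychonoff theorem it has a fixed point $w$. Put $\delta_i:=e^{-B}V_{0,i}\le\|f_i\|^2$. Then \eqref{e:lev} holds for $n<L$, with equality whenever $w_{n,i}<1$.

To estimate $\sum\delta_i$, let $W'$ be the operator with the shifted weights $w_{n+1,i}$. Both $\Id-W$ and $\Id-W'$ are positive and of trace class. Let $\sigma$ be the diagonal operator on $\ell^2(\N\times I)$ with entries $\sigma_{n,i}=\log(w_{n+1,i}/w_{n,i})\ge0$. Consider the isometry
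$$
Ux=\big(w_{n,i}^{1/2}\ip{W^{-1/2}x}{A^nf_i}\big)_{n,i}.
$$
We have $U^*e^\sigma U=W^{-1/2}W'W^{-1/2}$. Taking traces in \eqref{e:jensen} gives
\begin{equation}\label{e:det1}
\log\det W'-\log\det W\ge\sum_{n,i}\sigma_{n,i}w_{n,i}V_{n,i}=B\sum_{i\in J}\delta_i .
\end{equation}
The equality holds because $\sigma_{n,i}\ne0$ forces $w_{n,i}<1$, and $\sum_n\sigma_{n,i}=B$ for $i\in J$.

On the other hand, $W\ge AW'A^*+F_{I\setminus J}$. Put $P:=\Id-F_J=AA^*+F_{I\setminus J}$ and define an isometry $U_1:\calH\to\calH\oplus\calH$ by
$$
U_1x=\big(A^*P^{-1/2}x,\ F_{I\setminus J}^{1/2}P^{-1/2}x\big).
$$
Then $P^{-1/2}WP^{-1/2}\ge U_1^*(W'\oplus\Id)U_1$. By \eqref{e:jensen}, and since $\log W'\le0$,
$$
\log\det W+h(J)\ge\tr U_1^*(\log W'\oplus0)U_1\ge\log\det W'.
$$
Together with \eqref{e:det1} this shows $\sum_{i\in J}\delta_i\le h(J)/B$.

Finally, let $L\to\infty$ along a subsequence for which the fixed points converge in $\Omega$. The assertions pass to the limit by continuity and Fatou's lemma.
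\end{proof}

The second lemma replaces the infinitely many starting times by a single inequality. Its space $\calK$ parametrizes trajectories driven by an input. Suitable inputs switch a trajectory on or off quickly.

\begin{lem}\label{l:lift}
Let $T$ be a contraction on $\calH$ and $0\le D\le\Id-T^*T$. There are a Hilbert space $\calK$ and bounded operators $X_n:\calK\to\calH$, $n\in\N$, such that:
\begin{enumerate}
\item[{\rm (i)}] $X_nX_n^*=\Id+D$, and $X_{n+k}X_n^*=T^k$ for $k\ge1$;
\item[{\rm (ii)}] $\sum_nX_n^*DX_n\le5\Id$;
\item[{\rm (iii)}] if $D_n\ge0$ and $\big\|\sum_nX_n^*(D_n-D)X_n\big\|\le\frac1{40}$, then
$$
\Big\|\sum_{n\ge0}T^{*n}(D_{s+n}-D)T^n\Big\|\le\frac12\qquad\text{for all }s\in\N.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta=(\Id-TT^*)^{1/2}$ and $\calK=\ell^2(\N,\calH)\oplus\ell^2(\N,\calH)$. For $\zeta=(u,v)\in\calK$ set
\begin{equation}\label{e:traj}
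z_0=u_0,\qquad z_{n+1}=Tz_n+\Delta u_{n+1},\qquad X_n\zeta=z_n+D^{1/2}v_n .
\end{equation}
Since $TT^*+\Delta^2=\Id$, induction shows that $u\mapsto z_n$ is a coisometry. It involves only $u_0,\dots,u_n$, whereas $z_{n+k}-T^kz_n$ involves only later coordinates. This gives (i).

Put $y_n=(\Id-T^*T)^{1/2}z_n-T^*u_{n+1}$. From $T(\Id-T^*T)^{1/2}=\Delta T$ we get
$$
\|z_{n+1}\|^2+\|y_n\|^2=\|z_n\|^2+\|u_{n+1}\|^2 .
$$
Hence $\|y\|\le\|u\|$, and the sequence $(D^{1/2}X_n\zeta)_n$ has norm at most $2\|u\|+\|v\|\le\sqrt5\|\zeta\|$. This is (ii).

For (iii), fix $s$ and a unit vector $x$. We construct $\zeta,\zeta'\in\calK$ with
\begin{gather}
X_n\zeta=T^{n-s}x\quad(n\ge s),\qquad X_n\zeta=X_n\zeta'\quad(n<s),\label{e:cut1}\\
\|\zeta\|^2\le3,\qquad\|\zeta'\|^2\le7,\qquad\sum_n\|D^{1/2}X_n\zeta'\|^2\le\tfrac14.\label{e:cut2}
\end{gather}
Since $TDT^*\le TT^*\Delta^2\le\Delta^2$, there is a contraction $Z$ with $TD^{1/2}=\Delta Z$. Let $R=(\Id+4D)^{-1}$. From $y=Ry+4DRy$ we obtain
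\begin{equation}\label{e:damp}
\|y\|^2\ge\|Ry\|^2+8\|D^{1/2}Ry\|^2\qquad(y\in\calH).
\end{equation}

Put $z_s=x$ and $z_n=RT^*z_{n+1}$ for $n<s$. Let $\zeta=(u,0)$, where
$$
u_0=z_0,\qquad u_{n+1}=\Delta z_{n+1}+4ZD^{1/2}z_n\quad(n<s),\qquad u_n=0\quad(n>s).
$$
This agrees with \eqref{e:traj}, because
$$
Tz_n+\Delta u_{n+1}=T(\Id+4D)z_n+\Delta^2z_{n+1}=z_{n+1}\qquad(n<s).
$$
We apply \eqref{e:damp} to $y=T^*z_{n+1}$, for which $\|y\|^2=\|z_{n+1}\|^2-\|\Delta z_{n+1}\|^2$, and sum:
$$
\|z_0\|^2+\sum_{n<s}\big(\|\Delta z_{n+1}\|^2+8\|D^{1/2}z_n\|^2\big)\le1 .
$$
As $(a+4b)^2\le3(a^2+8b^2)$, we get $\|\zeta\|^2\le3$. Also $\sum_{n<s}\|D^{1/2}z_n\|^2\le\frac18$.

Define $\zeta'=(u',v')$ by $u_n'=u_n$ for $n\le s$, by $v_n'=0$ for $n<s$, and by
$$
z_n'=(TR)^{n-s}x,\qquad v_n'=-4D^{1/2}Rz_n',\qquad u_{n+1}'=Zv_n'\qquad(n\ge s).
$$
For $n\ge s$ we have $z_n'+D^{1/2}v_n'=Rz_n'$ and $Tz_n'+\Delta u_{n+1}'=TRz_n'=z_{n+1}'$. So $X_n\zeta'=Rz_n'$. By \eqref{e:damp}, $\sum_{n\ge s}\|D^{1/2}Rz_n'\|^2\le\frac18$. Thus $\|v'\|^2\le2$ and $\|\zeta'\|^2\le3+2+2$. This proves \eqref{e:cut1} and \eqref{e:cut2}.

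The hypothesis of (iii), applied to $\zeta'$, shows that both nonnegative sums
$$
\sum_{n<s}\ip{D_nX_n\zeta}{X_n\zeta}\qquad\text{and}\qquad\sum_{n<s}\ip{DX_n\zeta}{X_n\zeta}
$$
are at most $\frac14+\frac7{40}$. So is the modulus of their difference. Applying the hypothesis to $\zeta$ and subtracting the terms with $n<s$, we find
$$
\Big|\sum_{n\ge s}\ip{(D_n-D)T^{n-s}x}{T^{n-s}x}\Big|\le\frac3{40}+\frac14+\frac7{40}=\frac12 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $J\ne\emptyset$, so that $h:=h(J)>0$. If no family $(\pi_i)$ is given, take $\pi_i=\|f_i\|^2$. We normalize, which keeps $\|f_i\|^2/\pi_i$ bounded. The number $B>0$ will be fixed in Step 3.

\smallskip
\emph{Step 1: Weights and gains.} Take the weights from Lemma \ref{l:weights} and round each one up to a power of $1/4$. From now on $w_{n,i}$ and $W$ refer to the rounded weights. These are nondecreasing in $n$, lie in $[e^{-B},1]$, and take at most $1+B$ values. Rounding increases $W$, so \eqref{e:lev} holds with $4\delta_i$ in place of $\delta_i$. For $i\in J$ put
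$$
\gamma_i:=4\delta_i+\frac hB\,\frac{\pi_i}{\sum_{j\in J}\pi_j},\qquad
\gamma:=\sum_{i\in J}\gamma_i\le\frac{5h}B,\qquad
c_i^2:=\frac{q\gamma}{m\gamma_i}.
$$
Then $c_i^2\pi_i$ is bounded above and away from zero.

Let $T=W^{1/2}A^*W^{-1/2}$ and $g_{k,i}=W^{-1/2}A^kf_i$. Then $T^*g_{k,i}=g_{k+1,i}$ and
\begin{equation}\label{e:pars}
\sum_{k\ge0}\sum_{i\in I}w_{k,i}\,g_{k,i}\otimes g_{k,i}=\Id,\qquad w_{k,i}\|g_{k,i}\|^2\le\gamma_i\quad(i\in J).
\end{equation}
Write $d_{k,i}=w_{k,i}-w_{k-1,i}\ge0$, with $w_{-1,i}=0$. By \eqref{e:pars},
$$
\Id-T^*T=\sum_{k\ge0}\sum_{i\in I}d_{k,i}\,g_{k,i}\otimes g_{k,i}\ \ge\ D:=\sum_{k\ge0}\sum_{i\in J}d_{k,i}\,g_{k,i}\otimes g_{k,i}.
$$
Let $X_n$ be the operators from Lemma \ref{l:lift} for $T$ and $D$.

\smallskip
\emph{Step 2: One operator for each possible reading.} For $t\in\N$ and $i\in J$ put
$$
Y_{t,i}:=\sum_{k=0}^td_{k,i}\,(X_{t-k}^*g_{k,i})\otimes(X_{t-k}^*g_{k,i}).
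$$
This operator has rank at most $1+B$, and $\sum_{t,i}Y_{t,i}=\sum_nX_n^*DX_n\le5\Id$. We claim that
\begin{equation}\label{e:small}
\|Y_{t,i}\|\le4\gamma_i .
\end{equation}
Consider the Gram matrix of the vectors $d_{k,i}^{1/2}X_{t-k}^*g_{k,i}$ with $d_{k,i}\ne0$. By Lemma \ref{l:lift}(i) and \eqref{e:pars}, its diagonal entries are at most $2\gamma_i$. Its entry for $k<l$ equals
$$
(d_{k,i}d_{l,i})^{1/2}\|g_{l,i}\|^2\le\gamma_i\,(w_{k,i}/w_{l,i})^{1/2}.
$$
The weight grows at least fourfold at each jump. So every row sum is at most $2\gamma_i+2\gamma_i\sum_{j\ge1}2^{-j}=4\gamma_i$, which proves \eqref{e:small}.

Suppose now that numbers $\xi_{t,i}\ge0$ satisfy
\begin{equation}\label{e:goal}
\Big\|\sum_{t\ge0}\sum_{i\in J}(\xi_{t,i}-1)Y_{t,i}\Big\|\le\frac1{40},
\end{equation}
and put $\xi_{t,i}=1$ for $i\notin J$. Let
$$
D_n=\sum_{k\ge0}\sum_{i\in J}\xi_{n+k,i}\,d_{k,i}\,g_{k,i}\otimes g_{k,i}.
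$$
Then $\sum_{t,i}\xi_{t,i}Y_{t,i}=\sum_nX_n^*D_nX_n$. In particular $D_n$ is bounded, as $X_n$ is onto. Since $\sum_{k\le n}d_{k,i}=w_{n,i}$,
$$
\sum_{n\ge0}T^{*n}(D_{s+n}-D)T^n=\sum_{n\ge0}\sum_{i\in I}(\xi_{s+n,i}-1)\,w_{n,i}\,g_{n,i}\otimes g_{n,i}.
$$
Lemma \ref{l:lift}(iii) and \eqref{e:pars} therefore give
$$
\tfrac12W\le\sum_{n,i}\xi_{s+n,i}\,w_{n,i}\,A^nf_i\otimes A^nf_i\le\tfrac32W .
$$
Both the weights and $W$ lie between $e^{-B}$ and $1$. Hence
\begin{equation}\label{e:bounds}
\tfrac12e^{-B}\Id\le\sum_{n\ge0}\sum_{i\in I}\xi_{s+n,i}\,A^nf_i\otimes A^nf_i\le\tfrac32e^{B}\Id\qquad(s\in\N).
\end{equation}

\smallskip
\emph{Step 3: Selection.} Give each $q$-block $m$ slots. For each slot draw $t$ uniformly from its block and, independently, draw $i\in J$ with probability $\gamma_i/\gamma$. Attach to the slot the random operator $c_i^2Y_{t,i}$. The expectations of the $m$ operators of a block add up to the sum of all $Y_{t,i}$ with $t$ in that block. By \eqref{e:small}, all values have norm at most
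$$
\frac{4q\gamma}m\le\frac{20K}B=:\veps .
$$
Take $B=C_1(1+K)\log(2+K)$. If the absolute constant $C_1$ is large enough, then $\veps\log(2+2B)$ is at most the constant $c_0$ of Lemma \ref{l:select}, whatever the value of $K$.

Number the slots by $j\in\N$. Replace the distribution of the $j$-th slot by a finitely supported one with dyadic rational probabilities, changing its expectation by at most $2^{-j}/160$ in norm. The total change is at most $\frac1{80}$.

For $N\ge1$, apply Lemma \ref{l:select} to the slots in the first $N$ blocks. This selects a pair $(t,i)$ for each of them. For $t<Nq$ and $i\in J$, let $\xi^N_{t,i}$ be $c_i^2$ times the number of slots that select $(t,i)$. Put $\xi^N_{t,i}=1$ in all other cases. Then $\xi^N$ satisfies \eqref{e:goal}, and hence \eqref{e:bounds}.

\smallskip
\emph{Step 4: Infinite horizon.} Each slot has finitely many possible values. So along a subsequence of $N$ the choice in every slot is eventually constant. These choices, together with the fixed sensors, define a schedule satisfying (i) and (ii).

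Consider the quadratic form in \eqref{e:bounds} for $\xi^N$ at a vector $x$. By \eqref{e:bounds} with $s+n_0$ in place of $s$, its terms with $n\ge n_0$ contribute at most $\frac32e^B\|A^{*n_0}x\|^2$. This tends to zero as $n_0\to\infty$, uniformly in $N$. Therefore both inequalities in \eqref{e:bounds} pass to the limit, and (iii) follows.
\end{proof}

\section{Dynamical Sampling at a prescribed average rate}\label{s:rate}
We now show that the entropy is the true obstruction. For a schedule, let $r(n)$ be the number of readings at the times $0,\dots,n-1$.

\begin{thm}\label{t:rate}
Let $A$ be invertible, let $\calA$ be a frame with $\sum_i\|f_i\|^2<\infty$, and put $h=h(I)$. Let $0<\rho\le1$.
\begin{enumerate}
\item[{\rm (i)}] Every stable schedule with $\liminf r(n)/n\le\rho$, whatever vectors it uses, has distortion $\kappa$ with
$$
\log\kappa\ge h/\rho-h .
$$
\item[{\rm (ii)}] If $I$ is finite, there is a stable schedule in which each $G_t$ is a subfamily of $(f_i)_{i\in I}$, such that $r(n)\le\rho n$ for all $n$ and
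$$
\log\kappa\le h/\rho+\log(16|I|/\rho).
$$
\end{enumerate}
In particular, for finite $I$ the optimal distortion $\kappa(\rho)$ at average rate $\rho$ satisfies $\lim_{\rho\to0}\rho\log\kappa(\rho)=h$.
\end{thm}

\begin{proof}
We normalize. Then $\det(AA^*)=e^{-h}$ and $AA^*\ge e^{-h}\Id$. If $X-\Id$ is of trace class, then
\begin{equation}\label{e:detmult}
\det(AXA^*)=\det(AXA^{-1})\det(AA^*)=e^{-h}\det X .
\end{equation}

(i) Let $\alpha\Id\le S_s\le\beta\Id$ with $\beta/\alpha=\kappa$, and put $P_n=A^nS_nA^{*n}$. The operator $P_{n+1}^{-1}P_n$ is similar to
$$
(AS_{n+1}A^*)^{-1/2}S_n(AS_{n+1}A^*)^{-1/2}.
$$
This has norm at most $\kappa e^h$. By \eqref{e:stein}, it is the identity plus a positive operator of rank at most $|G_n|$. Multiplying determinants, we see that $Y=P_N^{-1/2}P_0P_N^{-1/2}$ satisfies
$$
\log\det Y\le r(N)(\log\kappa+h).
$$

Next, $Y\ge\Id$ and $Y\ge\alpha P_N^{-1}\ge\kappa^{-1}(A^NA^{*N})^{-1}$. Let $a_j\in(0,1]$ be the eigenvalues of $A^NA^{*N}$. Computing the trace of $\log Y$ in an orthonormal eigenbasis of this operator, we get
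$$
\log\det Y\ge\sum_j\max\Big\{0,\log\frac1{\kappa a_j}\Big\}\ge\sum_j\Big(\log\frac1{a_j}-\kappa(1-a_j)\Big).
$$
Here we used $\min\{\log(1/a),\log\kappa\}\le\kappa(1-a)$ for $0<a\le1$. By \eqref{e:detmult}, $\sum_j\log(1/a_j)=Nh$. Moreover,
$$
\sum_j(1-a_j)=\sum_{n<N}\sum_{i\in I}\|A^nf_i\|^2=o(N),
$$
since $A$ is a strongly stable contraction by Theorem \ref{t:cmpp}(ii). Dividing by $N$ yields $h\le\rho(\log\kappa+h)$.

\smallskip
(ii) Put $\theta=e^{h/\rho+2}$ and $a=\rho/(2|I|\theta)$. Fix $N$, read all sensors at all times $t\ge N$, and put $Z_N=\Id$. For $n=N-1,\dots,0$, start from $Z=AZ_{n+1}A^*$ and run through $i\in I$. With $\ell=\ip{Z^{-1}f_i}{f_i}$, proceed as follows.
\begin{itemize}
\item If $\ell\ge\theta$, read $f_i$ at time $n$ and replace $Z$ by $Z+f_i\otimes f_i$.
\item If $\ell<\theta$, skip $f_i$ and replace $Z$ by $Z-a\,f_i\otimes f_i$.
\end{itemize}
Call the result $Z_n$. Since $a\theta\le\frac12$, the operator $Z$ remains positive and invertible. A reading multiplies $\det Z$ by $1+\ell\ge\theta$. A skip multiplies it by $1-a\ell\ge e^{-2a\theta}=e^{-\rho/|I|}$.

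Backward induction, using $AA^*+F_I=\Id$, gives $Z_n=(1+a)S_n-a\Id$. Therefore
\begin{equation}\label{e:soft}
\frac a{1+a}\Id\le S_n\le\Id\qquad(n\in\N),
\end{equation}
and $Z_0\le\Id$. By \eqref{e:detmult},
$$
0\ge\log\det Z_0\ge r(N)(h/\rho+2)-N(h+\rho).
$$
Thus $r(N)\le\tau\rho N$, where $\tau=(h+\rho)/(h+2\rho)<1$.

Let $s$ maximize $r(n)-\rho n$ over $0\le n\le N$. Then $\rho s\le r(s)\le\tau\rho N$, and $r(s+n)-r(s)\le\rho n$ for $n\le N-s$. The schedule shifted by $s$ thus satisfies \eqref{e:soft}, and it obeys the required count for all $n\le(1-\tau)N$.

Take a pointwise limit of these schedules along a subsequence $N\to\infty$. The bounds \eqref{e:soft} persist by dominated convergence. The limit has distortion at most $1+1/a\le16|I|\rho^{-1}e^{h/\rho}$.
\end{proof}

Theorem \ref{t:rate}(i) with $\rho=1/q$ and Theorem \ref{t:main} with $J=I$ and $m=1$ give the following.

\begin{cor}
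Let $A$, $\calA$ and $h$ be as in Theorem \ref{t:rate}. Let $\kappa$ be the infimum of the distortions of stable schedules with at most one reading in each $q$-block. Then \eqref{e:law} holds with an absolute constant. This is true whether the readings are arbitrary vectors or multiples of the $f_i$.
\end{cor}

\section{Dynamical Sampling with finitely many moving sensors}\label{s:finite}
We first return to the systems \eqref{e:general}. Sets $N_i\subset\N$ define the schedule $G_t=(f_i:t\in N_i)$. The hypothesis on the vectors in the next theorem holds for every Bessel sequence.

\begin{thm}\label{t:given}
Let $(f_i)_{i\in I}$ be a finite family or a weakly null sequence, and let $\nu=\dim\ker A^*$. The following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] There are sets $N_i$ with $\sup_t|\{i:t\in N_i\}|<\infty$ which define a stable schedule.
\item[{\rm (ii)}] There are $\pi_i\ge0$ with $\sum_i\pi_i<\infty$ such that $(\pi_i^{1/2}A^nf_i)_{n\in\N,\,i\in I}$ is a frame.
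\item[{\rm (iii)}] We have $\nu<\infty$, and for every $q\ge1$ there are sets $N_i$ which define a stable schedule, where $\nu$ of the sets equal $\N$ and the others together provide at most one reading in each $q$-block.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Put $\bar S_N=\frac1N\sum_{s<N}S_s$. By \eqref{e:stein},
\begin{equation}\label{e:avg}
\bar S_N-A\bar S_NA^*=\frac1N\sum_{s<N}\Phi_s+\frac1NA(S_N-S_0)A^*.
\end{equation}
The first term on the right is $\sum_i\pi_i^Nf_i\otimes f_i$, where $\pi_i^N=|N_i\cap[0,N)|/N$. The sequence $(\pi^N)$ is bounded in $\ell^1(I)$. Along a subsequence, $\pi^N$ converges weak-$*$ to some $\pi$, and $\bar S_N$ converges in the weak operator topology to a positive invertible $S$. Since $(|\ip x{f_i}|^2)_i\in c_0(I)$ for each $x$, we obtain $S-ASA^*=\sum_i\pi_if_i\otimes f_i$. As $A^*$ is strongly stable, Theorem \ref{t:cmpp}(i) applies.

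(ii)$\Rightarrow$(iii). Discard the indices with $\pi_if_i=0$. The squared norms of the vectors $\pi_i^{1/2}f_i$ are dominated by a multiple of $\pi_i$, and $\nu<\infty$ by Theorem \ref{t:cmpp}(ii). Apply Theorem \ref{t:main} to these vectors, with $m=1$ and with $J$ as in Remark \ref{r:main}(a). By the last assertion of that theorem, each reading is some $f_i$ times a scalar, and these scalars are bounded above and away from zero. Removing them preserves stability.

(iii)$\Rightarrow$(i) is clear.
\end{proof}

For finite $I$, condition (ii) says that some subfamily of $(f_i)$ generates a frame of full orbits. For normal $A$ this is decided by \cite[Theorem 2.3]{cmpp}.

Now let the vectors be arbitrary. Denote by $\mu(A)$ the least $m$ for which there is a stable schedule with at most $m$ readings at each time, and put $\mu(A)=\infty$ if there is no such $m$. This number is invariant under similarity.

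\begin{thm}\label{t:count}
We have $\mu(A)<\infty$ if and only if $A^*$ is similar to a strongly stable contraction $T$ with $\Id-T^*T$ of trace class. In that case $\nu=\dim\ker A^*$ is finite, and
$$
\mu(A)=\begin{cases}
\nu+1&\text{if $A$ is injective and not similar to a unilateral shift,}\\
\nu&\text{otherwise.}
\end{cases}
$$
Here the shift may have any multiplicity.
\end{thm}

\begin{proof}
Suppose a stable schedule has at most $m$ readings at each time and upper bound $\beta$. Then $\tr\Phi_s\le m\beta$. A weak operator limit in \eqref{e:avg} gives a positive invertible $S$ such that $F=S-ASA^*$ is positive and $\tr F\le m\beta$. The operator $T=S^{1/2}A^*S^{-1/2}$ is strongly stable, and $\Id-T^*T=S^{-1/2}FS^{-1/2}$.

Conversely, assume that $A^*=T$ is such a contraction. Write $\Id-T^*T=\sum_if_i\otimes f_i$ with $f_i\neq0$ and $\sum_i\|f_i\|^2<\infty$. By Theorem \ref{t:cmpp}, $\calA$ is a frame, $\nu$ is finite, and $T$ has closed range. Theorem \ref{t:main} with $m=q=1$ and Remark \ref{r:main}(a) give a stable schedule with $\nu$ fixed sensors, which separate the points of $\ker T$, and one moving sensor. In any stable schedule, $G_0$ must separate the points of $\ker T$. Thus
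$$
\nu\le\mu(A)\le\nu+1 .
$$

\emph{Case 1: $A$ is injective.} If $A$ is similar to a shift, the multiplicity is $\nu$ and $\nu$ fixed sensors suffice. Suppose conversely that some stable schedule has at most $\nu$ readings at each time. The operator $T$ is onto, and hence so is $T_s=S_{s+1}^{1/2}TS_s^{-1/2}$. By \eqref{e:stein}, $\Id-T_s^*T_s$ is positive and has rank at most $\nu$. It acts as the identity on the $\nu$-dimensional space $\ker T_s$, so it is the orthogonal projection onto that space. Therefore $T_s^*$ is an isometry, and so is
$$
T_0^*\cdots T_{n-1}^*=S_0^{-1/2}A^nS_n^{1/2}.
$$
It follows that $\|A^nx\|$ is comparable to $\|x\|$, uniformly in $n$ and $x$. A Banach limit of $\ip{A^nx}{A^ny}$ then defines an equivalent inner product for which $A$ is an isometry. Its adjoint is strongly stable, so it is a shift by the Wold decomposition.

\smallskip
\emph{Case 2: $A$ is not injective.} The subspaces $\calH_k=\ran T^k$ are closed and $T$-invariant. Fix $k$ so large that $p=\dim(\ker T\cap\calH_k)$ is minimal. The punctured neighborhood theorem \cite[Theorem A.3]{cmpp} states that
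$$
\operatorname{codim}\ran(T-\la)=\operatorname{codim}\ran T-(\nu-p)
$$
for small $\la\ne0$. By Theorem \ref{t:cmpp}(ii), we get $\nu-p=\dim\ker A\ge1$.

The restriction of $T$ to $\calH_k$ is again a strongly stable contraction with trace class defect, and its kernel has dimension $p$. Regard readings as functionals. By the first part of the proof, there is a stable schedule on $\calH_k$ consisting of fixed functionals $\varphi_1,\dots,\varphi_p$, which separate the points of $\ker T\cap\calH_k$, and a bounded sequence of functionals $\psi_t$. If $\calH_k=\{0\}$, take $\psi_t=0$.

Complete a basis of $\ker T\cap\calH_k$ to a basis of $\ker T$ by vectors $e_1,\dots,e_{\nu-p}$. The sum $M=\calH_k+\operatorname{span}\{e_l\}$ is direct and closed. Extend the functionals to $M$ by
$$
\varphi_j(e_l)=0,\qquad\psi_t(e_1)=1,\qquad\psi_t(e_l)=0\quad(l\ge2).
$$
Add the coordinate functionals of $e_2,\dots,e_{\nu-p}$, which vanish on $\calH_k$, and extend everything by zero on $M^\perp$. This gives $\nu$ readings at each time, that is, uniformly bounded maps $C_t:\calH\to\C^\nu$.

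The maps $C_t$ are uniformly bounded below on $\ker T$. Indeed, the $\varphi_j$ determine the component in $\calH_k$, then $\psi_t$ determines the coefficient of $e_1$, and the other coefficients are read directly. Since $T$ has closed range, there is a constant $c$ with
$$
\|x\|\le c\,(\|Tx\|+\|C_tx\|)\qquad(x\in\calH,\ t\in\N).
$$
Applying this $k$ times, we see that $\|x\|^2$ is comparable to
$$
\sum_{n<k}\|C_{s+n}T^nx\|^2+\|T^kx\|^2,
$$
uniformly in $s$. As $T^kx\in\calH_k$, the last term is uniformly comparable to $\sum_{n\ge k}\|C_{s+n}T^nx\|^2$. So the schedule is stable, and $\mu(A)=\nu$.
\end{proof}

\begin{cor}\label{c:normal}
Let $A$ be normal. Then $\mu(A)<\infty$ if and only if $\calH$ has an orthonormal basis of eigenvectors of $A$ whose eigenvalues $\la_j$, listed with multiplicity, lie in $\D$ and satisfy
$$
\sum_j(1-|\la_j|)<\infty .
$$
In that case $\mu(A)=\max\{1,\dim\ker A\}$.
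\end{cor}

\begin{proof}
Sufficiency and the formula follow from Theorem \ref{t:count}, since $\ker A=\ker A^*$ and so $A$ is not similar to a shift.

Let $\mu(A)<\infty$, and take $S$ and $F$ from the first paragraph of the preceding proof. By Theorem \ref{t:cmpp}(ii), the spectrum of the normal operator $A$ in $\D$ consists of isolated eigenvalues. By strong stability, the spectral measure is concentrated on $\D$. Hence there is an orthonormal eigenbasis $(e_j)$, and
$$
\sum_j(1-|\la_j|^2)\ip{Se_j}{e_j}=\tr F<\infty .\qedhere
$$
\end{proof}

\begin{ex}
Let $A$ be diagonal with eigenvalues $1-j^{-2}$, $j\ge2$. This sequence is not a finite union of uniformly separated sequences. By \cite[Theorem 2.3]{cmpp}, no finite number of fixed sensors gives a frame. By Corollary \ref{c:normal}, one moving sensor is enough.
\end{ex}

\begin{rem}
For injective normal $A$, the sufficiency in Corollary \ref{c:normal} also has a classical explanation. By a theorem of Naftalevi\v{c} \cite{n}, the points of a Blaschke sequence can be rotated about the origin so that they become uniformly separated. Thus, by \cite{acmt}, there are a diagonal unitary $U$ and a vector $f$ such that $((AU)^nf)_n$ is a frame, and one can read $U^tf$ at time $t$. This argument needs both normality and a free choice of the readings.
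\end{rem}

\appendix
\section{Selection of positive operators of bounded rank}\label{a:select}
The following is \cite[Theorem 1.1]{k}. For $r=1$ it is, up to the constant, the theorem of Marcus, Spielman and Srivastava \cite{mss}.

\begin{thm}[Kathuria]\label{t:k}
Let $Y_1,\dots,Y_N$ be positive semidefinite complex matrices of rank at most $r$ and norm at most $\veps$, with $\sum_jY_j=\Id$. Then there are signs $\chi_j\in\{\pm1\}$ such that
$$
\Big\|\sum_j\chi_jY_j\Big\|\le10^4\sqrt{\veps\log(2r)} .
$$
\end{thm}

We pass from signs to selections by repeated halving, a device familiar from \cite{nou}.

\begin{lem}\label{l:select}
There is an absolute constant $c_0>0$ with the following property. Let $Y_1,\dots,Y_N$ be random positive operators on a Hilbert space, each taking finitely many values with dyadic rational probabilities. Suppose that all values have rank at most $r$ and norm at most $\veps$, that $\sum_j\E Y_j\le6\Id$, and that $\veps\log(2r)\le c_0$. Then one can choose a value of each $Y_j$ such that
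$$
\Big\|\sum_j(Y_j-\E Y_j)\Big\|\le\frac1{80}.
$$
\end{lem}

\begin{proof}
All values are supported on one finite-dimensional subspace, so we may work with matrices.

We first note a variant of Theorem \ref{t:k}. Let matrices $Z_j\ge0$ have rank at most $r'$, norm at most $\eta$, and sum $M\le\Id$. Then some signed sum $\Sigma=\sum_j\chi_jZ_j$ satisfies
\begin{equation}\label{e:sub}
\|\Sigma\|\le C_0\big(\eta\log(2r')\big)^{1/4},\qquad C_0=10^4+2 .
\end{equation}
To see this, put $\theta=(\eta\log(2r'))^{1/2}$, and let $P$ be the spectral projection of $M$ for $[\theta,\infty)$. The matrices $M^{-1/2}PZ_jPM^{-1/2}$ on $\ran P$ add up to the identity and have norm at most $\eta/\theta$. Theorem \ref{t:k} gives signs with $\|P\Sigma P\|\le10^4\sqrt\theta$. Since $-M\le\Sigma\le M$, we can write $\Sigma=M^{1/2}\Sigma'M^{1/2}$ with $\|\Sigma'\|\le1$. Hence $\|\Sigma(\Id-P)\|\le\sqrt\theta$, and \eqref{e:sub} follows.

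Now choose $n$ such that each $Y_j$ is uniformly distributed on a list of $2^n$ values, with repetitions. We halve all lists $n$ times. When the lists have length $2^k$, let $M_k$ be $2^{-k}$ times the sum of all their entries. Thus $M_n=\sum_j\E Y_j$.

Suppose $k\ge1$ and $M_k\le7\Id$. Split each list into pairs $(Y',Y'')$ and apply \eqref{e:sub} to the matrices $\frac172^{-k}(Y'\oplus Y'')$. Keep $Y'$ if the sign $\chi$ of the pair is $+1$, and keep $Y''$ otherwise. Then $M_{k-1}-M_k=2^{-k}\sum\chi\,(Y'-Y'')$, so
$$
\|M_{k-1}-M_k\|\le14\,C_0\big(2^{-k}\veps\log(4r)\big)^{1/4}.
$$
If $c_0$ is small enough, these bounds add up over $k\ge1$ to at most $\frac1{80}$. This maintains the assumption $M_k\le7\Id$ at every stage and gives $\|M_0-M_n\|\le\frac1{80}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ackm}
A. Aldroubi, C. Cabrelli, I. Krishtal, and U. Molter,
Dynamical sampling: a survey,
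La Matematica 5 (2026), Article 37.

\bibitem{acmt}
A. Aldroubi, C. Cabrelli, U. Molter, and S. Tang,
Dynamical sampling,
Appl. Comput. Harmon. Anal. 42 (2017), 378--401.

\bibitem{bjt}
L. Ballotta, G. Joseph, and I.R. Thete,
Pointwise-sparse actuator scheduling for linear systems with controllability guarantee,
arXiv:2407.12125.

\bibitem{bss}
J. Batson, D.A. Spielman, and N. Srivastava,
Twice-Ramanujan sparsifiers,
SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem{cmpp}
C. Cabrelli, U. Molter, V. Paternostro, and F. Philipp,
Dynamical sampling on finite index sets,
J. Anal. Math. 140 (2020), 637--667. Statements are numbered as in the arXiv version.

\bibitem{cms}
C. Cabrelli, U. Molter, and D. Su\'arez,
Multi-orbital frames through model spaces,
Complex Anal. Oper. Theory 15 (2021).

\bibitem{chps}
O. Christensen, M. Hasannasab, F. Philipp, and D. Stoeva,
The mystery of Carleson frames,
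Appl. Comput. Harmon. Anal. 72 (2024).

\bibitem{clm}
M.B. Cohen, Y.T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford,
Uniform sampling for matrix approximation,
Proc. ITCS 2015, 181--190.

\bibitem{cmp}
M.B. Cohen, C. Musco, and J. Pachocki,
Online row sampling,
Theory Comput. 16 (2020).

\bibitem{hp}
F. Hansen and G.K. Pedersen,
Jensen's operator inequality,
Bull. London Math. Soc. 35 (2003), 553--564.

\bibitem{jm}
G. Joseph and C.R. Murthy,
Controllability of linear dynamical systems under input sparsity constraints,
arXiv:1912.12224.

\bibitem{k}
T. Kathuria,
A walk from free probability to matrix discrepancy III: higher rank Kadison--Singer and spectrally thin trees,
arXiv:2609.21279.

\bibitem{kmm}
I. Krishtal, J. Mashreghi, and B. Miller,
Sectorial finitely generated dynamical frames,
arXiv:2609.22523.

\bibitem{mss}
A.W. Marcus, D.A. Spielman, and N. Srivastava,
Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem,
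Ann. of Math. 182 (2015), 327--350.

\bibitem{n}
A.G. Naftalevi\v{c},
On interpolation by functions of bounded characteristic (in Russian),
Vilniaus Valst. Univ. Mokslo Darbai 5 (1956), 5--27.

\bibitem{nou}
S. Nitzan, A. Olevskii, and A. Ulanovskii,
Exponential frames on unbounded sets,
Proc. Amer. Math. Soc. 144 (2016), 109--118.

\bibitem{soj}
M. Siami, A. Olshevsky, and A. Jadbabaie,
Deterministic and randomized actuator scheduling with guaranteed performance bounds,
arXiv:1805.00606.

\bibitem{tu}
K. Takahashi and M. Uchiyama,
Every $C_{00}$ contraction with Hilbert--Schmidt defect operator is of class $C_0$,
J. Operator Theory 10 (1983), 331--335.

\bibitem{wu}
J. Wu,
Optimal weighted sampling of positive and normal operator orbits,
arXiv:2610.31278.

\end{thebibliography}
\end{document}
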